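# High syzygies are higher matrix factorization modules: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud and Peeva proved that every sufficiently high syzygy over a complete intersection is the module of a minimal higher matrix factorization. We give a short, self-contained proof, including their numerical bound and pre-stability. The factorization is read off from the minimal resolution: each map $h_p$ is a lifted differential composed with a section of a CI operator. As a complement, we determine exactly which syzygies have a minimal higher matrix factorization.

## 1. Introduction

Throughout, $(S,\mathfrak m,k)$ is a Noetherian local ring and $f_1,\dots,f_c\in\mathfrak m$ is a regular sequence generating an ideal $I$. Put $R_p=S/(f_1,\dots,f_p)$ and $R=R_c$. Modules over these rings are finitely generated. A map of free modules is *minimal* if its entries lie in $\mathfrak m$. A *minimal complex* is a complex of free modules with minimal differentials.

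**Definition** [EP1, §§1, 9]. A *higher matrix factorization* (HMF) for $f_1,\dots,f_c$ consists of

- free $S$-modules $0=A_j(0)\subseteq\dots\subseteq A_j(c)=A_j$, for $j=0,1$, with free quotients $B_j(p)=A_j(p)/A_j(p-1)$;
- a filtration-preserving map $d:A_1\to A_0$, and maps $h_p:A_0(p)\to A_1(p)$.

For each $p$, the following must hold after tensoring with $R_{p-1}$:

(a) $dh_p=f_p$ on $A_0(p)$;

(b) $h_pd-f_p$ maps $A_1(p)$ into $A_1(p-1)$.

Put $h=(h_1|\cdots|h_c)$. The *module* of the HMF is $\operatorname{coker}(R\otimes d)$. The HMF is *minimal* if $d$ and $h$ are minimal. It is *pre-stable* if each $f_p$ is a nonzerodivisor on the cokernel of the map $R_{p-1}\otimes A_0(p-1)\to R_{p-1}\otimes B_1(p)$ induced by $h_p$.

We say that a three-term complex *comes from* the HMF if it is isomorphic to
$$R\otimes\Big(\bigoplus_p A_0(p)\xrightarrow{\ h\ }A_1\xrightarrow{\ d\ }A_0\Big).$$
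If that complex is minimal, so is the HMF.

The CI operators, recalled in §2, make $\operatorname{Ext}_R(N,k)$ a graded module over $k[\chi_1,\dots,\chi_c]$, where $\deg\chi_i=2$. For a finitely generated graded module $E$ over this ring, write $H^i_+(E)$ for its local cohomology at $(\chi_1,\dots,\chi_c)$. Let $a_i(E)$ be the top degree of $H^i_+(E)$, or $-\infty$ if it is zero. As in [EP1, §7], put
$$\operatorname{reg}E=\max_i\,(a_i(E)+i).$$

**Theorem A** (Eisenbud–Peeva). *Let $k$ be infinite and $c\ge1$. Let $N\neq 0$ be an $R$-module of finite projective dimension over $S$, with minimal $R$-free resolution $F$, and put $E=\operatorname{Ext}_R(N,k)$. For generic generators $f_1,\dots,f_c$ of $I$ and every*
$$r\ge 2c-1+\operatorname{reg}E,$$
*the complex $F_{r+2}\to F_{r+1}\to F_r$ comes from a minimal pre-stable HMF $(d,h)$. Thus $\operatorname{Syz}_r^R(N)$ is the module of $(d,h)$, and $R\otimes d$ and $R\otimes h$ are the first two differentials of its minimal resolution.*

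"Generic" means that the $f_i$ are obtained from fixed minimal generators of $I$ by a matrix whose reduction lies in a nonempty Zariski-open subset of $GL_c(k)$, independent of $r$. For regular $S$, Theorem A gives the main theorem in the introduction of [EP1], which is also [EP2, Theorem 1.3.1]. It includes the precise version [EP1, Corollary 9.3].

### Earlier proofs

The proof in [EP1, EP2] develops systems of higher homotopies, the Shamash construction and its converse, pre-stable syzygies, and the box complex. With these it builds a new resolution of the syzygy over $R_{c-1}$. It then assembles $h_c$ from a differential, two homotopies and a higher homotopy.

For Gorenstein $S$, Eisenbud and Peeva later gave a second construction, using maximal Cohen–Macaulay approximations and layered resolutions [EP3]. This also uses the Shamash construction; see [EPS, §3] for a summary. Chen [C] gave another proof that every maximal Cohen–Macaulay module over a complete intersection is an HMF module, but that result does not give minimality.

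### What is new

We work directly with the given resolution. Lift it to $R_{c-1}$, so that $\partial^2=f_ct$. In high degrees $t$ has a section $\sigma$, and we take
$$d=\partial,\qquad h_c=\partial\sigma .$$
Conditions (a) and (b), and the description of the second differential, then take one line each (Lemma 4). Higher homotopies, the Shamash construction, the box complex and Cohen–Macaulay approximations are all unnecessary. The construction does not even use exactness of $F$.

The surrounding ideas are known. CI operators, their eventual surjectivity, the kernel complex and the case $c=1$ are due to Eisenbud [E1]; see also [AGP]. Finite generation of Ext is due to Gulliksen [G]. Iterating kernels along an almost regular sequence, with regularity controlling the range, is the strategy of [EP1]. We prove everything we need from these sources and assume only textbook commutative algebra.

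Sections 2 and 3 prove the theorem for $r\gg0$, and §4 adds the bound and pre-stability. Section 5 is not needed for Theorem A. It uses the same key lemma to prove the following result, which to my knowledge is new. Put
$$\rho(E)=\max_i\,(a_i(E)+2i).$$

**Theorem B.** *Let $N$, $E$ and the generic $f_1,\dots,f_c$ be as in Theorem A, and let $r\ge0$. Then $\operatorname{Syz}^R_r(N)$ is the module of a minimal HMF if and only if $r>a_0(E)$ and $r\ge\rho(E)-1$.*

## 2. Classical facts about CI operators

Let $F$ be a minimal complex over $R$. Write $F^\vee$ for the graded vector space $\bigoplus_n\operatorname{Hom}(F_n,k)$. If $F$ resolves $N$, then $F^\vee=\operatorname{Ext}_R(N,k)$.

Lift the differential to a map $\partial$ of free $S$-modules, and write $\partial^2=\sum f_it_i$ with each $t_i$ of degree $-2$. The *CI operator* $\chi_i$ is the map induced by $t_i$ on $F^\vee$. Recall that the $f_i$ form an $R$-basis of $I/I^2$, and hence a $k$-basis of $I/\mathfrak mI$.

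**Lemma 1.** *The $\chi_i$ are independent of the choices, and they commute. If $G$ is a minimal complex over $R_p$ and $\phi:G\to F$ is an $S$-linear chain map of any degree, then $\phi^\vee:F^\vee\to G^\vee$ commutes with $\chi_1,\dots,\chi_p$.*

*Proof.* Lift $G$ and $\phi$ to $S$, and put $t_i=0$ on $G$ for $i>p$. The map $e=\partial\phi-\phi\partial$ has entries in $I$. Therefore
$$\sum f_i(t_i\phi-\phi t_i)=\partial^2\phi-\phi\partial^2=\partial e+e\partial$$
has entries in $\mathfrak mI$, and so $t_i\phi\equiv\phi t_i \pmod{\mathfrak m}$. This proves the last assertion. Taking $\phi=\mathrm{id}$ gives independence of the choices.

Finally, $\sum f_j(\partial t_j-t_j\partial)=\partial^3-\partial^3=0$, so each $t_j$ induces a chain map of $F$. Taking $\phi=t_j$ gives commutativity. ∎

**Notation.** For $c\ge1$, put $Q=R_{c-1}$ and $f=f_c$. Tensoring the lifting of $F$ with $Q$ gives free $Q$-modules $\tilde F_n$ with maps $\partial$ and $t=t_c$ satisfying
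$$\partial^2=ft,\qquad t\partial=\partial t. \tag{1}$$
The second equation follows from the first because $f$ is a nonzerodivisor on $Q$.

**Lemma 2** (Gulliksen). *Let $N$ be an $R$-module and $E=\operatorname{Ext}_R(N,k)$. For $c\geq1$ there are exact sequences*
$$0\to (E/\chi_cE)^n\to\operatorname{Ext}^n_Q(N,k)\to(0:_E\chi_c)^{n-1}\to0, \tag{2}$$
*whose first maps commute with $\chi_1,\dots,\chi_{c-1}$. If $\operatorname{pd}_SN<\infty$, then $E$ is finitely generated over $k[\chi_1,\dots,\chi_c]$.*

*Proof.* Let $F$ be the minimal resolution of $N$. By (1), the formulas
$$C_n=\tilde F_n\oplus\tilde F_{n-1},\qquad D(x,y)=(\partial x-fy,\ tx-\partial y)$$
define a complex. The map $(x,y)\mapsto x \bmod f$ is a surjective chain map $C\to F$. Its kernel is exact, because a cycle $(fx,y)$ has $y=\partial x$ and so equals $D(0,-x)$. Hence $C$ is a $Q$-free resolution of $N$.

The differential of $\operatorname{Hom}(C,k)$ is $(u,v)\mapsto(\chi_cv,0)$, which gives (2). The first map of (2) is induced by $C\to F$. Since $C$ is homotopy equivalent to the minimal $Q$-free resolution of $N$, Lemma 1 gives the asserted linearity.

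For finite generation, induct on $c$. The case $c=0$ is the hypothesis. For $c\ge1$, (2) embeds $E/\chi_cE$ in a Noetherian module. So $E/\chi_cE$ is finitely generated, and by graded Nakayama so is $E$. ∎

For a graded $k[\chi_1,\dots,\chi_c]$-module $E$, put
$$E_p=E/(\chi_{p+1},\dots,\chi_c)E,\qquad \chi_0=0 .$$
Call $E$ *adapted* if it is finitely generated and, for $0\le p\le c$, the operator $\chi_p$ is injective on $E_p$ in all large degrees. In other words, $\chi_c,\dots,\chi_1$ is an almost regular sequence on $E$. The condition for $p=0$ says that $E_0$ vanishes in large degrees, which follows from finite generation.

**Lemma 3.** *If $k$ is infinite and $\operatorname{pd}_SN<\infty$, then $E=\operatorname{Ext}_R(N,k)$ is adapted for generic generators of $I$.*

*Proof.* Changing the $f_i$ by $\alpha\in GL_c(S)$ gives another regular sequence. By the equation $\partial^2=\sum f_it_i$, it replaces $\chi_p$ by $\ell_p=\sum_j\nu_{pj}\chi_j$, where $\nu$ is the inverse transpose of $\alpha$ modulo $\mathfrak m$. So it suffices to find a nonempty open set of suitable $\nu$.

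Regard the $\nu_{pj}$ as indeterminates of degree $0$, and put
$$\mathcal E_p=(k[\nu]\otimes_k E)/(\ell_{p+1},\dots,\ell_c).$$
These relations do not involve $\nu_{pj}$, and $\ell_p$ has leading coefficient $\chi_j$ as a polynomial in $\nu_{pj}$. Hence $\ell_p$ is injective on $\mathcal E_p[1/\chi_j]$ for every $j$. Its kernel on $\mathcal E_p$ is therefore finitely generated and killed by a power of each $\chi_j$, so it vanishes in large degrees. Thus
$$0\to\mathcal E_p^n\xrightarrow{\ \ell_p\ }\mathcal E_p^{n+2}\to\mathcal E_{p-1}^{n+2}\to0$$
is exact for $n\gg0$.

Generic freeness [E2, Theorem 14.4] says that a finite module over a finitely generated algebra over a Noetherian domain becomes free over the domain after inverting one nonzero element. So there is $0\ne b\in k[\nu]$ such that every $\mathcal E_p[1/b]$ is free over $k[\nu][1/b]$. Their graded pieces are then flat, so the sequences above stay exact when specialized at any $\nu\in GL_c(k)$ with $b(\nu)\ne0$. ∎

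## 3. The construction

**Lemma 4** (key step). *Let $F$ be a minimal complex over $R$, with $c\ge1$, and suppose that $t$ maps onto $\tilde F_r$ and $\tilde F_{r+1}$. Put $G_{r+2}=\ker(t:\tilde F_{r+2}\to\tilde F_r)$. Let $G_{r+1}\subseteq\tilde F_{r+1}$ and $G_r\subseteq\tilde F_r$ be direct summands such that $\partial$ restricts to a complex*
$$G_{r+2}\to G_{r+1}\to G_r .$$
*If this complex comes from an HMF for $f_1,\dots,f_{c-1}$, then $F_{r+2}\to F_{r+1}\to F_r$ comes from an HMF for $f_1,\dots,f_c$ that extends it.*

*Proof.* Choose $\sigma:\tilde F_r\to\tilde F_{r+2}$ with $t\sigma=1$, and put $\eta=\partial\sigma$. Using (1), we have
$$\partial\eta=ft\sigma=f, \tag{3}$$
$$(\eta\partial-f)\,t=\partial(\sigma t-1)\partial\quad\text{on }\tilde F_{r+3}, \tag{4}$$
$$\tilde F_{r+2}=G_{r+2}\oplus\sigma\tilde F_r. \tag{5}$$
The image of $\sigma t-1$ lies in $G_{r+2}$, and $t$ maps onto $\tilde F_{r+1}$. So (4) shows that $\eta\partial-f$ maps $\tilde F_{r+1}$ into $G_{r+1}$.

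Let $(d',h')$ be the given HMF, on modules $A_j(c-1)$. Add free summands to obtain $S$-modules $A_j(c)$ with $Q\otimes A_j(c)=\tilde F_{r+j}$, extending the identifications $Q\otimes A_j(c-1)=G_{r+j}$. Extend $d'$ to a lift $d$ of $\partial$. Let $h_c$ be any lift of $\eta$, and put $h=(h'|h_c)$.

For $p<c$, conditions (a) and (b) are inherited. For $p=c$, condition (a) is (3), and condition (b) is what we deduced from (4). Finally, (5) identifies $\partial:\tilde F_{r+2}\to\tilde F_{r+1}$ with $Q\otimes(h'|h_c)$. Reducing modulo $f$ completes the proof. ∎

**Proposition 5.** *Let $F$ be any minimal complex over $R$, with $c\ge1$, and put $E=F^\vee$. Suppose that*
$$\chi_p\text{ is injective on }E_p\text{ in degrees}\ \ge r-2p+2,\qquad 0\le p\le c. \tag{$*$}$$
*Then $F_{r+2}\to F_{r+1}\to F_r$ comes from a minimal HMF.*

*Proof.* Put $m=r-2c+4$. By $(*)$ for $p=c$ and Nakayama's lemma, $t:\tilde F_n\to\tilde F_{n-2}$ is onto for $n\ge m$. Let $G_n$ be its kernel for $n\ge m$, and put $G_n=0$ for $n<m$.

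Each $G_n$ is a direct summand of $\tilde F_n$, so by (1) the map $\partial$ makes $G$ a minimal complex over $Q$. Dualizing the split sequences $0\to G_n\to\tilde F_n\to\tilde F_{n-2}\to0$ gives
$$G^\vee=(E/\chi_cE)^{\ge m}.$$
By Lemma 1, applied to $G\to F_{\ge m}$, this identification respects $\chi_1,\dots,\chi_{c-1}$.

If $c=1$, then $(*)$ for $p=0$ says that $G=0$. Lemma 4 applies with the zero HMF.

If $c\ge2$, then $m\le r$. The module $(G^\vee)_p$ agrees with $E_p$ in degrees $\ge m$ when $p=c-1$, and in degrees $\ge m+2$ when $p<c-1$. So $G$ satisfies $(*)$ with $c-1$ in place of $c$. By induction, $G_{r+2}\to G_{r+1}\to G_r$ comes from an HMF, and Lemma 4 applies. ∎

In the setting of Theorem A, Lemma 3 says that $(*)$ holds for generic generators and all $r\gg0$. **Hence every sufficiently high syzygy is the module of a minimal HMF, with $R\otimes d$ and $R\otimes h$ as the first two differentials of its minimal resolution.**

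## 4. The bound and pre-stability

### The bound

Let $E$ be a finitely generated graded module, and let $\chi$ be a form of degree $2$ whose kernel on $E$ has finite length. The long exact sequence of local cohomology gives, for $i\geq0$, exact sequences
$$H^i_+(E)^n\to H^i_+(E/\chi E)^n\to H^{i+1}_+(E)^{n-2}\xrightarrow{\ \chi\ }H^{i+1}_+(E)^n. \tag{6}$$
Hence $\operatorname{reg}(E/\chi E)\le\operatorname{reg}E+1$. For adapted $E$, iteration gives
$$a_0(E_p)\le\operatorname{reg}E+c-p. \tag{7}$$
The kernel of $\chi_p$ on $E_p$ has finite length, so it lies in $H^0_+(E_p)$. Thus $(*)$ holds as soon as $r-2p+2>\operatorname{reg}E+c-p$ for all $p\le c$. This is exactly the condition $r\ge2c-1+\operatorname{reg}E$.

### Pre-stability

**Lemma 6.** *Suppose that $H_n(F)=0$ and that $t$ maps onto $\tilde F_n$. Then every $x\in\tilde F_n$ with $\partial x=0$ has the form $\partial w$ with $tw=0$.*

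*Proof.* The hypotheses let us write $x=\partial y+ftz$. Then $x=\partial w$ for $w=y+\partial z$, and $ftw=\partial x=0$. ∎

We claim that the HMF of Proposition 5 is pre-stable if $c=1$ or $H_{r-1}(F)=0$.

For $c=1$, the cokernel in question is the free module $A_1$.

For $c\ge2$, the map $t$ identifies $Q\otimes B_1(c)=\tilde F_{r+1}/G_{r+1}$ with $\tilde F_{r-1}$. Since $t\eta=\partial t\sigma=\partial$, the map to be examined for $p=c$ is $\partial:G_r\to\tilde F_{r-1}$. By Lemma 6, its cokernel embeds in the free $Q$-module $\tilde F_{r-2}$, so $f$ is a nonzerodivisor on it. If $c\ge3$, then $m\le r-2$, and Lemma 6 also gives $H_{r-1}(G)=0$. The conditions for $p<c$ follow by induction.

It remains to check that $H_{r-1}(F)=0$ in Theorem A when $c\ge2$. It suffices to show $r\ge c$. If $N$ is free, then $\operatorname{reg}E=0$. Otherwise $E_0^1=E^1\ne0$, and (7) gives $\operatorname{reg}E\ge1-c$. In both cases $r\ge c$. **This completes the proof of Theorem A.** ∎

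## 5. Complement: the exact threshold

We first go in the opposite direction, from a minimal HMF to resolutions. Let $\mathbf B(p)$ be the complex $B_1(p)\to B_0(p)$ induced by $d$. Parts (i) and (ii) below are due to Eisenbud and Peeva [EP1, §§3, 5].

**Proposition 7.** *Let $M$ be the module of a minimal HMF, and put $E=\operatorname{Ext}_R(M,k)$.*

(i) *The minimal $S$-free resolution of $M$ has a filtration with quotients $K(f_1,\dots,f_{p-1})\otimes\mathbf B(p)$, where $K$ denotes the Koszul complex.*

(ii) *The Poincaré series of $M$ over $R$ is*
$$\sum_{p=1}^c\frac{\operatorname{rank}B_0(p)+x\operatorname{rank}B_1(p)}{(1-x^2)^{c-p+1}}.$$

(iii) *$H^0_+(E)=0$ and $\rho(E)\le1$.*

*Proof.* We induct on $c$. We prove in addition that the minimal $R$-free resolution of $M$ begins with $R\otimes d$, and that $E$ is generated in degrees $\le1$. For $c=0$ we have $M=0$.

Let $c\ge1$, and let $M'$ be the module of the HMF restricted to the $A_j(c-1)$. By (a), $M=\operatorname{coker}(Q\otimes d)$. By (b), $\ker(Q\otimes d)\subseteq Q\otimes A_1(c-1)$. After choosing splittings of the filtrations, we get an exact sequence
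$$0\to Q\otimes B_1(c)\to M'\oplus(Q\otimes B_0(c))\to M\to0 .$$
The component $Q\otimes B_1(c)\to M'$ is a combination of $Q$-linear maps with coefficients in $\mathfrak m$. It therefore lifts to a minimal map of minimal $S$-free resolutions. Lift the other component by tensoring $B_1(c)\to B_0(c)$ with $K(f_1,\dots,f_{c-1})$. The mapping cone proves (i).

Let $G$ be the minimal $Q$-free resolution of $M'$. Replacing $G_1\to G_0$ by $Q\otimes d$ gives the minimal $Q$-free resolution $U$ of $M$, and $U/G=Q\otimes\mathbf B(c)$. So $U^\vee\to G^\vee$ is onto, with kernel in degrees $0$ and $1$. By induction, $U^\vee$ is generated in degrees $\le1$ and $\rho(U^\vee)\le1$.

If $dx=fy$ over $Q$, then $x-h_cy\in\ker(Q\otimes d)\subseteq\mathfrak mU_1$, so $x\in\mathfrak mU_1$. Hence the minimal $R$-free resolution of $M$ begins with $R\otimes d$. The inclusion $E/\chi_cE\subseteq U^\vee$ from (2) is therefore an equality in degrees $\le1$, and so in all degrees.

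It follows that $E$ is generated in degrees $\le1$ and, by (2), that $\chi_c$ is injective on $E$. This gives (ii) and $H^0_+(E)=0$. Finally, (6) gives $a_{i+1}(E)+2\le a_i(E/\chi_cE)$, so $\rho(E)\le1$. ∎

**Lemma 8.** *Let $F$ be the minimal resolution of an $R$-module $N$. Suppose that $E=F^\vee$ is adapted and $\operatorname{reg}E\le n$. Then every $u\in H^0_+(E)^n$ is the reduction modulo $\mathfrak m$ of a map $\beta:F_n\to R$ with $\beta\partial=0$.*

*Proof.* If $c=0$, then $F_{n+1}=0$ and any lift of $u$ works.

Let $c\ge1$ and $E'=\operatorname{Ext}_Q(N,k)$. By (2), the quotient $W=E'/(E/\chi_cE)$ has finite length and vanishes above degree $n+1$. By (6), $\operatorname{reg}(E/\chi_cE)\le n+1$. So $E'$ is adapted and $\operatorname{reg}E'\le n+1$.

We have $\chi_cu\in H^0_+(E)^{n+2}=0$, so (2) identifies $u$ with an element of $W^{n+1}$. Since $H^1_+(E/\chi_cE)^{n+1}=0$, this element lifts to $H^0_+(E')^{n+1}$. By induction, the lift comes from $\operatorname{Ext}_Q^{n+1}(N,Q)$.

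On the resolution $C$ of Lemma 2, represent that class by a cocycle $(\gamma,\beta):\tilde F_{n+1}\oplus\tilde F_n\to Q$. Then $\beta$ reduces to $u$. Evaluating the cocycle on $D(0,y)$ gives $\beta\partial=-f\gamma$. So $\beta \bmod f$ is the required map. ∎

**Proposition 9.** *Let $F$ be a minimal resolution over $R$. Suppose that $E=F^\vee$ is adapted, $H^0_+(E)=0$ and $\rho(E)\le1$. Then $F_2\to F_1\to F_0$ comes from a minimal HMF.*

*Proof.* If $c=0$, then $E=H^0_+(E)=0$.

Let $c\ge1$. The kernel of $\chi_c$ lies in $H^0_+(E)=0$, so $t$ is onto in every degree. By Lemma 6, $G=\ker t$ is a minimal resolution over $Q$. The module $G^\vee=E/\chi_cE$ is adapted, and $\rho(G^\vee)\le1$ by (6).

Suppose that $H^0_+(G^\vee)\ne0$, and let $u\neq0$ be an element of its top degree $n\in\{0,1\}$. For $i\ge1$ we have $a_i(G^\vee)+i\le1-i\le0$, so $\operatorname{reg}G^\vee\le n$. Lemma 8 lifts $u$ to a surjection $\beta:G_n\to Q$ with $\beta\partial=0$. Replace $G_n$ by its direct summand $\ker\beta$.

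The resulting subcomplex is again a minimal resolution, possibly of a different module. Its dual $G^\vee/ku$ is still adapted and has $\rho\le1$. After finitely many such steps, $H^0_+(G^\vee)=0$, and only $G_0$ and $G_1$ have changed. Apply the induction hypothesis to $G$, and then Lemma 4. ∎

*Proof of Theorem B.* The Ext module of $\operatorname{Syz}_r^R(N)$ is $E^{\ge r}$ with degrees lowered by $r$, and it is adapted by Lemma 3. By Propositions 7 and 9, the syzygy is the module of a minimal HMF if and only if
$$H^0_+(E^{\ge r})=0\quad\text{and}\quad\rho(E^{\ge r})\le r+1.$$
The first condition says that $r>a_0(E)$. Passing from $E$ to $E^{\ge r}$ changes $H^0_+$ and $H^1_+$ only in degrees $<r$, and leaves the other $H^i_+$ unchanged. So the second condition says that $\rho(E)\le r+1$. ∎

**Example.** Let $S=k[[a,b,x,y]]$, $(f_1,f_2)=(xa,yb)$ and $N=R/(x,y)$. The minimal resolution of $N$ is a tensor product of two periodic resolutions. So $E$ is free on generators of degrees $0,1,1,2$, and $\rho(E)=2$. The threshold is $r=1$. Indeed, the ideal $(x,y)R$ has the minimal HMF
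$$d=\begin{pmatrix}a&-y&0\\0&x&b\end{pmatrix},\qquad h_1=\begin{pmatrix}x&y\\0&a\end{pmatrix},\qquad h_2=\begin{pmatrix}0&0\\-b&0\\x&y\end{pmatrix},$$
where $A_0(1)=A_0$ and $A_1(1)$ is spanned by the first two basis vectors. This syzygy is earlier than the one named for this example in the introduction of [EP1]. The factorization is not pre-stable; Theorem B, unlike Theorem A, makes no claim of pre-stability.

## References

[AGP] L. Avramov, V. Gasharov, I. Peeva, *Complete intersection dimension*, Publ. Math. IHÉS 86 (1997), 67–114.

[C] X.-W. Chen, *Higher-dimensional module factorizations and complete intersections*, arXiv:2502.07483.

[E1] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.

[E2] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Math. 150, Springer, 1995.

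[EP1] D. Eisenbud, I. Peeva, *Matrix factorizations for complete intersections and minimal free resolutions*, arXiv:1306.2615.

[EP2] D. Eisenbud, I. Peeva, *Minimal Free Resolutions over Complete Intersections*, Lecture Notes in Math. 2152, Springer, 2016.

[EP3] D. Eisenbud, I. Peeva, *Layered resolutions of Cohen–Macaulay modules*, J. Eur. Math. Soc. 23 (2021), 845–867.

[EPS] D. Eisenbud, I. Peeva, F.-O. Schreyer, *Tor as a module over an exterior algebra*, arXiv:1810.04999.

[G] T. Gulliksen, *A change of ring theorem with applications to Poincaré series and intersection multiplicity*, Math. Scand. 34 (1974), 167–183.
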